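\documentclass{article}
\usepackage[american]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\id}{{\rm id}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\fin}{{\rm fin}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Inn}{{\rm Inn}}
\newcommand{\Hol}{{\rm Hol}}
\newcommand{\cInn}{\overline{\rm Inn}}

\newtheorem{theo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\begin{document}
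\title{Orbit spaces which embed in no Poisson manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the orbit space of a proper Hamiltonian action on a symplectic
manifold need not be a Poisson subspace of any finite dimensional Poisson
manifold, even locally. Our example is the quotient of $\R^9$, with an affine
Poisson structure, by a linear involution. We first establish a necessary
condition for the quotient of a Poisson manifold by a finite group to embed: the
holonomy of cotangent paths must move the fixed subalgebra of the isotropy Lie
algebra along an algebraic orbit. We then apply this condition to the Mautner
group, to symmetric powers of Poisson manifolds, and to actions of an arbitrary
non-trivial compact group on Poisson manifolds.
\end{abstract}

\section*{Introduction}

When a Lie group $G$ acts properly on a Poisson manifold $M$ and preserves the
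bracket, the orbit space $M/G$ is in general singular, but the invariant
functions still form a Poisson algebra, see \cite{FOR}. By Schwarz' theorem
\cite{Sch}, finitely many invariants $f_1,\ldots,f_r$ identify $M/G$ locally with
a subset of $\R^r$. Writing the brackets $\{f_i,f_j\}$ as functions of the $f_l$,
one obtains a bivector field on $\R^r$ which satisfies the Jacobi identity along
$M/G$. The {\it Poisson embedding problem} asks whether the invariants and the
bivector field can be chosen so that the Jacobi identity holds everywhere. In
other words, it asks whether $M/G$ is locally a Poisson subspace of a Poisson
manifold.

The problem goes back to a conjecture attributed to Cushman and Weinstein, see
\cite{LMS}, \cite{Egi1}. Egilsson \cite{Egi1} showed that for the $1:1:2$
resonance, the bracket does not extend to the Euclidean space given by a minimal
system of invariants. Davis \cite{Dav} studied the resulting gap between the
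ordinary and the Poisson embedding dimension. McMillan \cite{McM} proved that
certain quotients $\R^4/\Z_n$, with $n$ odd, embed in $\R^{2n+6}$ as varieties but
not as Poisson spaces, and that $\R^4/\Z_3$ is nevertheless a Poisson subspace of
$\R^{78}$. As this last example shows, such obstructions may disappear when
variables are added. Whether enough variables always suffice is stated as an open
question, for linear circle actions, in \cite{Egi2}. To our knowledge, no orbit
space was known for which every finite dimension fails. Extension problems of
this kind are also linked to the question of which singular foliations come from
Lie algebroids, see \cite{LerLou} and \cite{AZ}, but that question is not our
subject.

We give here such an orbit space. Let $\lambda\neq0$ be a real number. Denote by
$M_\lambda$ the space $\R^9$ with coordinates
$p_1,q_1,p_2,q_2,h,a_1,b_1,a_2,b_2$, whose non-zero brackets are
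\begin{equation}\label{example}
\begin{gathered}
\{p_1,q_1\}=\{p_2,q_2\}=1,\\
\{h,a_1\}=b_1,\quad\{h,b_1\}=-a_1,\quad
\{h,a_2\}=\lambda b_2,\quad\{h,b_2\}=-\lambda a_2.
\end{gathered}
\end{equation}
The group $\Z_2$ acts by fixing $a_1,a_2$ and changing the sign of the seven other
coordinates. The quotient $M_\lambda/\Z_2$ is also the orbit space of a proper
Hamiltonian action on a cotangent bundle of dimension $14$. For irrational
$\lambda$, no neighborhood of its origin embeds in a Poisson manifold of any finite
dimension.

Our use of cotangent paths resembles that of Laurent-Gengoux and Wagemann \cite{LauWag}.
Facing a bracket for which no groupoid is available, they work with the space of
cotangent paths and give up the composition of paths. What they keep is the action
of paths on each other through automorphisms of the geometry, which is an
augmented rack. In our problem, we know almost nothing about a hypothetical
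ambient Poisson manifold, but cotangent paths lift to it, and so do the
automorphisms which they define. We only need paths with a constant base path, and
the Zariski closure of their group of automorphisms lifts as
well.

Let a finite group $\Gamma$ act on $M$ with a fixed point $m$, and let $\g$ be the
complexified isotropy Lie algebra at $m$. Cotangent paths over $m$ act on $\g$ and
move the fixed subalgebra $\g^\Gamma$. Suppose that $\Gamma$ acts non-trivially
enough on the symplectic leaf through $m$, in the sense of Condition (H) of
Section \ref{section_model}. We prove that if $M/\Gamma$ embeds near $m$, then the
orbit of $\g^\Gamma$ is an algebraic subvariety of the Grassmannian of $\g$ (first
main theorem: Theorem \ref{first_main_theorem}). For $M_\lambda$, this orbit is a
line of slope $\lambda$ in a two-dimensional torus.

The second main theorem (Theorem \ref{second_main_theorem}) draws the conclusion
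for $M_\lambda/\Z_2$. It also shows that for $\lambda=p/q$ in lowest terms, an
ambient Poisson manifold must have dimension greater than
$2\log_5\max(|p|,|q|)$, while the ordinary embedding dimension is $30$ for every
$\lambda$. We deduce further that a symmetric power of a Poisson manifold can embed
near a diagonal point of rank at least $4$ only if the isotropy Lie algebra is
ad-algebraic (Proposition \ref{symmetric_powers}). As a consequence, every
non-trivial compact Lie group has a Hamiltonian action on a Poisson manifold whose
orbit space does not embed (Corollary \ref{compact_groups}). The obstruction is
formal, so that it holds for smooth, analytic and algebraic embeddings alike.

Several tools are borrowed from elsewhere. The use of a Levi decomposition in the
embedding problem is due to McMillan \cite{McM}; for its formal version, see
\cite{Wei} and \cite{DufZun}. The principle that a cohomologically rigid object
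has to be algebraic is familiar from Carles' theorem on rigid Lie algebras
\cite{Car}, and the derivations of Lemma \ref{additive} are a variant of
Chevalley's replicas.

Let us also say what we do not prove. In our examples, either the manifold is
symplectic and the group is not compact, or the group is compact and the manifold
is not symplectic. The special case of a linear symplectic action of a compact
group, which is the one studied in \cite{Egi1}, \cite{Egi2} and \cite{McM}, is not
decided here.

\section{The rack of cotangent paths at a point}\label{section_rack}

This section collects the facts about cotangent paths which we will need.

Let $X$ be a Poisson manifold and $x\in X$. The kernel of the Poisson tensor at $x$
is a Lie algebra $\kk\subset T^*_xX$ for the bracket $[d_xf,d_xg]=d_x\{f,g\}$,
called the {\it isotropy Lie algebra}. A cotangent path whose base path is constant
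at $x$ is simply a smooth path in $\kk$. Since only the Lie algebra matters in what
follows, we let $\kk$ be any finite dimensional complex Lie algebra, and we put
$Y(\kk)={\mathcal C}^\infty([0,1],\kk)$.

The {\it holonomy} of $a\in Y(\kk)$ is the automorphism $\Hol(a)=g_1$ of $\kk$,
where $g_t$ solves
$$\dot g_t=\ad_{a(t)}\circ g_t,\qquad g_0=\id.$$
The group $\Aut(\kk)$ acts pointwise on $Y(\kk)$. By uniqueness of solutions, we
have $\Hol(g\cdot a)=g\,\Hol(a)\,g^{-1}$. Thus $\Hol$ is an augmented rack, with
product $a\rhd b=\Hol(a)\cdot b$. It is the analogue, over a single point, of the
augmented rack of bisections in Section 2.2 of \cite{LauWag}. The image of $\Hol$
is the connected Lie subgroup $\Inn(\kk)$ of $\Aut(\kk)$ with Lie algebra
$\ad(\kk)$. It is a normal subgroup.

\begin{defi}
We denote by $\cInn(\kk)$ the Zariski closure of $\Inn(\kk)$ in $\Aut(\kk)$, and by
$\overline{\ad}(\kk)$ its Lie algebra. We call $\kk$ {\it ad-algebraic} if
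$\overline{\ad}(\kk)=\ad(\kk)$.
\end{defi}

The group $\cInn(\kk)$ is connected. As the Lie algebra of an algebraic group,
$\overline{\ad}(\kk)$ contains the semisimple and the nilpotent part of each of its
elements, see \cite{Bor}.

Let now $\varphi:\kk\to\g$ be a surjective morphism of Lie algebras. A derivation
$\delta$ of $\kk$ which preserves $\ker\varphi$ induces a derivation of $\g$, denoted
by $\bar\delta$.

\begin{lem}\label{lifting_closure}
Every element of $\overline{\ad}(\g)$ is of the form $\bar\delta$ for some
derivation $\delta$ of $\kk$ preserving $\ker\varphi$.
\end{lem}

\begin{proof}
The group $\Inn(\kk)$ preserves the ideal $\ker\varphi$, hence so does its closure.
This gives a morphism of algebraic groups $\cInn(\kk)\to\Aut(\g)$. It sends
$\Hol(a)$ to $\Hol(\varphi\circ a)$, and every path in $\g$ lifts to $\kk$. It
therefore maps $\Inn(\kk)$ onto $\Inn(\g)$. The image of a morphism of algebraic
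groups is closed, so it maps $\cInn(\kk)$ onto $\cInn(\g)$. The induced morphism of
Lie algebras is then surjective.
\end{proof}

For the estimate on dimensions, we need a more explicit supply of derivations. Let
$\Lambda\subset\C$ be a finite set. Call a function $f:\Lambda\to\C$ {\it additive}
if $f(\mu+\nu)=f(\mu)+f(\nu)$ whenever $\mu$, $\nu$ and $\mu+\nu$ all lie in
$\Lambda$.

\begin{lem}\label{additive}
Let $k\in\kk$, let $\Lambda$ be the spectrum of $\ad_k$, and let $f$ be additive on
$\Lambda$. Let $\delta_f$ act by the scalar $f(\mu)$ on each generalized eigenspace
$\kk_\mu$ of $\ad_k$. Then $\delta_f$ is a derivation which preserves
$\ker\varphi$, and $\bar\delta_f$ acts by $f(\mu)$ on the generalized
$\mu$-eigenspace of $\ad_{\varphi(k)}$.
\end{lem}

\begin{proof}
We have $[\kk_\mu,\kk_\nu]\subset\kk_{\mu+\nu}$, which is zero if
$\mu+\nu\notin\Lambda$. Hence $\delta_f$ is a derivation. It is a polynomial in
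$\ad_k$, and this gives the other two claims.
\end{proof}

\begin{lem}\label{cramer}
If $\Lambda$ has $\ell$ elements and contains $1$, there is an additive function
$f:\Lambda\to\Z$ with $f(1)\neq0$ and $|f|\leq5^{(\ell-1)/2}$.
\end{lem}

\begin{proof}
Additivity is a homogeneous linear system in $\ell$ unknowns. Its rows have integer
entries and Euclidean norm at most $\sqrt5$. The function $\mu\mapsto\mu$ is a
non-zero solution, so the rank $\rho$ of the system is at most $\ell-1$. By
Cramer's rule, the solutions are spanned by vectors whose non-zero entries are, up
to sign, minors of size $\rho$. These are integers, bounded by $5^{\rho/2}$ by
Hadamard's inequality. Since $\mu\mapsto\mu$ does not vanish at $1$, one of the
spanning vectors does not vanish at $1$.
\end{proof}

\section{Poisson embeddings of orbit spaces}

We now state the problem precisely and reduce it to formal power series. We then
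show that the linear symmetries of the symplectic leaf lift to any ambient space.

\subsection{Definition of a Poisson embedding}

Manifolds may be smooth, real analytic or complex. They are always finite
dimensional.

\begin{defi}
Let $G$ act properly by Poisson maps on $M$, and let $m\in M$. A {\it Poisson
embedding of $M/G$ near $m$} consists of an invariant open neighborhood $U$ of $m$,
a Poisson manifold $X$ and a $G$-invariant Poisson map $J:U\to X$ with the
following property: every germ of an invariant function along the orbit of $m$ is
the pullback of a germ at $J(m)$. The {\it dimension} of the embedding is $\dim X$.
\end{defi}

\begin{rem}\label{restriction}
Let $G$ be finite and fix $m$, and let $M'\subset M$ be an invariant Poisson
submanifold through $m$. Invariant germs on $M'$ extend to invariant germs on $M$ by
averaging. Hence an embedding of $M/G$ near $m$ restricts to an embedding of $M'/G$.
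\end{rem}

\subsection{The local model}\label{section_model}

Until the end of Section \ref{section_rigidity}, $\Gamma$ is a finite group and
$$M=\Sigma\times N,\qquad m=(0,o).$$
Here $\Sigma$ is a symplectic vector space with a linear symplectic action of
$\Gamma$. The second factor $N$ is a Poisson manifold with a Poisson action of
$\Gamma$, and $o\in N$ is a fixed point at which the Poisson tensor vanishes. Our
examples will be given in this form. By the equivariant splitting theorem
\cite{FreMar}, every smooth Poisson action of a finite group has this form near a
fixed point.

In the real case, we complexify all vector spaces and power series without changing
the notation. The isotropy Lie algebra of $M$ at $m$ is $\g=T_o^*N$. We assume:
\begin{enumerate}
\item[(H)] $\Sigma$ contains a $\Gamma$-stable symplectic subspace $V\otimes E$.
Here $(V,\omega)$ is a symplectic vector space of dimension $4$ with trivial action,
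and $E$ is a faithful representation of $\Gamma$ with an invariant non-degenerate
symmetric bilinear form.
\end{enumerate}
The symplectic form on $V\otimes E$ is understood to be the tensor product of the
two forms. For $\Gamma=\Z_2$, Condition (H) says that the $(-1)$-eigenspace in
$\Sigma$ has dimension at least $4$.

Choose coordinates on $N$ centered at $o$ in which $\Gamma$ acts linearly. Elements
of $\g$ then become linear functions on $N$, and it makes sense to speak of
polynomials on $M$. Let $\OO$ be the Poisson algebra of formal power series at $m$.

\begin{defi}
A {\it formal embedding of dimension $r$} consists of a continuous Poisson bracket
on $R=\C[[y_1,\ldots,y_r]]$ and a continuous morphism of Poisson algebras
$j:R\to\OO^\Gamma$ whose image contains all invariant polynomials.
\end{defi}

Taking Taylor series turns a Poisson embedding of $M/\Gamma$ near $m$ into a formal
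embedding of the same dimension. From now on, we fix a formal embedding $(R,j)$, and
we denote by $\m$ the maximal ideal of $R$. Note that $j$ sends $\m^k$ to series of
order at least $k$.

\subsection{Lifting the symplectic Lie algebra}

The Lie algebra $\mathfrak{sp}(V)$ acts on $V\otimes E$ through the first factor,
and we let it act by zero on the symplectic orthogonal of $V\otimes E$ in $\Sigma$.
This action commutes with $\Gamma$. Its Hamiltonians are invariant quadratic forms
on $\Sigma$. They form a Lie subalgebra
$$\s\subset\OO^\Gamma,\qquad\s\cong\mathfrak{sp}(V),$$
which acts on $\OO$ by $s\cdot f=\{s,f\}$.

\begin{lem}\label{levi}
There is a morphism of Lie algebras $\sigma:\s\to R$ with $j\circ\sigma=\id$. The
action $s\cdot F=\{\sigma(s),F\}$ of $\s$ on $R$ preserves each $\m^k$, and $\m^2$
has an $\s$-stable complement $W$ in $\m$.
\end{lem}

\begin{proof}
Let $\mathfrak a=j^{-1}(\s)$. For $F\in\mathfrak a$ and $F'\in R$, the constant term
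of $\{F,F'\}$ is that of $\{jF,jF'\}$. It vanishes because $jF$ is quadratic. The
derivation $\{F,-\}$ thus has values in $\m$, and it preserves each $\m^k$.
Therefore $\mathfrak a_k=\mathfrak a/(\mathfrak a\cap\m^k)$ is a finite dimensional
Lie algebra. For $k\geq3$, the map $j$ vanishes on $\mathfrak a\cap\m^k$ and induces
a surjection $\mathfrak a_k\to\s$.

By Levi's theorem, a surjection from a finite dimensional Lie algebra onto $\s$ has
a section. Choose a section $\sigma_3:\s\to\mathfrak a_3$. Given $\sigma_k$, apply
Levi's theorem to the preimage of $\sigma_k(\s)$ in $\mathfrak a_{k+1}$ to obtain a
section $\sigma_{k+1}$ lifting $\sigma_k$. As $R$ is complete, these sections
converge to a linear map $\sigma:\s\to R$. By continuity, it preserves brackets and
satisfies $j\circ\sigma=\id$. In particular, it has values in $\mathfrak a$.

The $\s$-modules $\m/\m^k$ are finite dimensional, hence completely reducible. We
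may thus choose compatible equivariant sections $\m/\m^2\to\m/\m^k$, and we let $W$
be the image of their limit.
\end{proof}

We take a basis of $W$ as the coordinates $y_1,\ldots,y_r$. Then $\s$ acts by linear
vector fields on both $R$ and $\OO$, and $j$ is equivariant.

\section{The isotropy Lie algebra of an embedding}\label{section_isotropy}

The obstruction is not visible at $m$ itself. It appears at points of the leaf
$\Sigma$ where $\Gamma$ acts freely. In this section, we show that a formal
embedding can be evaluated at such a point, and we describe its isotropy Lie algebra
there.

\subsection{Finite vectors}

Call an element of $R$ or of $\OO$ {\it finite} if it lies in a finite dimensional
$\s$-submodule. The finite elements form Poisson subalgebras $R_\fin$ and
$\OO_\fin$, because $\s$ acts by derivations of both the product and the bracket.
Since $\s$ acts by linear vector fields, these subalgebras contain the polynomials
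and are stable under partial derivatives. Clearly $j(R_\fin)\subset\OO_\fin$.

\begin{lem}\label{finite_lift}
Every $\Gamma$-invariant polynomial $f$ is of the form $jF$ with $F\in R_\fin$. If
$f$ is also $\s$-invariant, then $F$ can be chosen $\s$-invariant.
\end{lem}

\begin{proof}
For a simple finite dimensional $\s$-module $U$, the projector $e_U$ onto the
isotypic component of type $U$ acts degree by degree on $R$ and on $\OO$. It
commutes with $j$, as one sees modulo each power of the maximal ideals. Its image
consists of finite elements, for it is killed by the annihilator of $U$, an ideal of
finite codimension in the enveloping algebra of $\s$. Choose $F'\in R$ with $jF'=f$,
and let $F$ be the sum of the $e_UF'$ over the finitely many $U$ with $e_Uf\neq0$.
\end{proof}

As $E$ is faithful and $\Gamma$ is finite, there is a vector $\epsilon\in E$ with
trivial stabilizer in $\Gamma$. We identify $V$ with the $\s$-stable subspace
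$(V\otimes\epsilon)\times\{o\}$ of $M$.

\begin{lem}\label{polynomial}
The restriction to $V$ of an element of $\OO_\fin$ is a polynomial.
\end{lem}

\begin{proof}
The restriction is a finite vector in $\prod_kS^kV^*$. The $\s$-modules $S^kV^*$ are
simple, and their dimensions tend to infinity. A finite dimensional submodule
therefore has a non-zero projection to only finitely many of them.
\end{proof}

Fix a non-zero vector $v_0\in V$, and put $m_0=(v_0\otimes\epsilon,o)$. By Lemma
\ref{polynomial}, evaluation at $m_0$ is a well defined morphism of algebras
$\ev:\OO_\fin\to\C$. Applying it to the partial derivatives of $f\in\OO_\fin$, we
obtain a differential
$$d_{m_0}f=(d_\Sigma f,d_Nf)\in\Sigma^*\oplus\g.$$
Denote by $\pi_\Sigma$ the constant Poisson tensor of $\Sigma$. The Poisson tensor
of $N$ vanishes at $o$, and its linear part there is the bracket of $\g$. Hence, for
$f,g\in\OO_\fin$,
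\begin{equation}\label{value}
\ev\{f,g\}=\pi_\Sigma(d_\Sigma f,d_\Sigma g).
\end{equation}
For the same reason, we have
\begin{equation}\label{linear_part}
d_{m_0}\{f,g\}=(0,[d_Nf,d_Ng])
\end{equation}
in each of the following two cases: if $d_\Sigma f=d_\Sigma g=0$, or if $g$ depends
only on the coordinates of $N$.

\subsection{The Lie algebra $\kk$}

We transport these notions to the ambient space. For $F\in R_\fin$, put
$$e(F)=\ev(jF),\qquad dF=\sum_{i=1}^re\Big(\frac{\partial F}{\partial y_i}\Big)y_i
\in W.$$
Then $d(FF')=e(F)\,dF'+e(F')\,dF$, and $dy=y$ for $y\in W$. Define a linear map
$$\varphi=(\varphi_\Sigma,\varphi_N):W\to\Sigma^*\oplus\g,\qquad
\varphi(y)=d_{m_0}(jy).$$
The chain rule gives $\varphi(dF)=d_{m_0}(jF)$ for all $F\in R_\fin$.

\begin{lem}\label{surjective}
The map $\varphi$ is surjective.
\end{lem}

\begin{proof}
The point $m_0$ has trivial stabilizer in $\Gamma$. Choose a polynomial with a
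prescribed differential at $m_0$ and with zero differential at the other points of
the orbit of $m_0$. The sum of its translates under $\Gamma$ is an invariant
polynomial with the prescribed differential at $m_0$. By Lemma \ref{finite_lift}, it
is of the form $jF$ with $F\in R_\fin$.
\end{proof}

We put $\kk=\ker\varphi_\Sigma\subset W$, and $[y,y']=d\{y,y'\}$ for $y,y'\in\kk$.

\begin{prop}\label{isotropy}
This bracket makes $\kk$ a Lie algebra of dimension at most $r$, and
$\varphi_N:\kk\to\g$ is a surjective morphism of Lie algebras. If $F,F'\in R_\fin$
satisfy $dF,dF'\in\kk$, then
\begin{equation}\label{bracket}
d\{F,F'\}=[dF,dF'].
\end{equation}
\end{prop}

\begin{proof}
For $y,y'\in\kk$, Equation (\ref{linear_part}) gives
$$\varphi([y,y'])=d_{m_0}\{jy,jy'\}=(0,[\varphi_N(y),\varphi_N(y')]).$$
Thus $\kk$ is closed under the bracket, and $\varphi_N$ preserves brackets. It maps
$\kk$ onto $\g$ by Lemma \ref{surjective}.

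By Equation (\ref{value}), we have $e\{y,y'\}=0$ for $y\in\kk$ and $y'\in W$. Apply
$d$ to
$$\{F,F'\}=\sum_{i,l}\frac{\partial F}{\partial y_i}
\frac{\partial F'}{\partial y_l}\{y_i,y_l\}.$$
The terms in which $d$ falls on $\partial F/\partial y_i$ have the coefficient
$e\{y_i,dF'\}=0$. The terms in which it falls on $\partial F'/\partial y_l$ vanish in
the same way. What remains is Equation (\ref{bracket}). In particular
$[[y,y'],y'']=d\{\{y,y'\},y''\}$ for $y,y',y''\in\kk$, so the Jacobi identity in
$\kk$ follows from that in $R$.
\end{proof}

Let $\p\subset\s$ be the stabilizer of $v_0$, and put $\iota(p)=d\sigma(p)$ for
$p\in\p$.

\begin{lem}\label{iota}
The map $\iota$ is a morphism of Lie algebras $\p\to\kk$. For $p\in\p$, $k\in\kk$ and
$F\in R_\fin$, we have
$$[\iota(p),k]=p\cdot k,\qquad d(p\cdot F)=p\cdot dF.$$
\end{lem}

\begin{proof}
The Hamiltonian vector field of the quadratic form $p$ vanishes at
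$v_0\otimes\epsilon$. As $\Sigma$ is symplectic, this means $d_{m_0}p=0$. Hence
$\varphi(\iota(p))=0$, and $\iota(p)\in\kk$. Equation (\ref{bracket}) shows that
$\iota$ preserves brackets and that $[\iota(p),k]=d\{\sigma(p),k\}=p\cdot k$.

Finally, $p\cdot F=\sum_i(\partial F/\partial y_i)\,(p\cdot y_i)$. Here
$p\cdot y_i$ lies in $W$, and $e(p\cdot y_i)=\ev\{p,jy_i\}=0$ by Equation
(\ref{value}). Applying $d$ gives the last formula.
\end{proof}

\section{Rigidity under conjugation}\label{section_rigidity}

The derivations of $\kk$ move the morphism $\iota$. The point of this section is
that they can hardly do so, because the action of $\p$ on $W$ extends to all of
$\s$. No bound on the size of $W$ enters the argument.

\subsection{Two properties of the stabilizer}

\begin{lem}\label{invariants}
If $u\in W$ is $\p$-invariant, then $\varphi_N(u)\in\g^\Gamma$.
\end{lem}

\begin{proof}
For $v\in V$, let $g(v)\in\g$ be the differential of $ju$ in the direction of $N$ at
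$(v\otimes\epsilon,o)$. By Lemma \ref{polynomial}, $g$ is a polynomial map. It is
$\p$-invariant, because $\s$ commutes with the partial derivatives along $N$. We have
$g(v_0)=\varphi_N(u)$. On the other hand, $g(0)\in\g^\Gamma$, because $ju$ is
$\Gamma$-invariant and $m$ is a fixed point. It thus suffices to show that $g$ is
constant on the hyperplane $v_0^\perp$, which contains both $0$ and $v_0$.

For $a,b\in v_0^\perp$, the operator
$$T_{a,b}:x\mapsto\omega(a,x)\,b+\omega(b,x)\,a$$
belongs to $\mathfrak{sp}(V)$ and kills $v_0$. Let $x\in v_0^\perp\setminus\C v_0$,
and choose $a\in v_0^\perp$ with $\omega(a,x)=1$. Then $T_{a,a}(x)=2a$ and
$T_{a,b}(x)=b+\omega(b,x)a$, so that $\p\cdot x$ contains $v_0^\perp$. The
derivatives of $g$ along $v_0^\perp$ therefore vanish on a dense subset of
$v_0^\perp$, and $g$ is constant there.
\end{proof}

\begin{lem}\label{vanishing}
We have $H^1(\p,U)=0$ for every finite dimensional $\s$-module $U$.
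\end{lem}

\begin{proof}
We may assume that $U$ is simple, with highest weight $\mu$. Choose simple roots
$\alpha_1$ (short) and $\alpha_2$ (long) of $\mathfrak{sp}(V)$ such that $v_0$ is a
highest weight vector of $V$. The stabilizer of the line $\C v_0$ is the parabolic
subalgebra whose Levi factor has the simple root $\alpha_2$. We have
$\p=\mathfrak l\ltimes\mathfrak n$, where $\mathfrak n$ is the nilradical of this
parabolic and $\mathfrak l\cong\mathfrak{sl}_2$ is the derived algebra of the Levi
factor. Consider the exact sequence
$$0\to H^1(\mathfrak l,U^{\mathfrak n})\to H^1(\p,U)\to
H^1(\mathfrak n,U)^{\mathfrak l}.$$
Its first term vanishes by Whitehead's lemma. By Kostant's theorem
(\cite{Kos}, Theorem 5.14), $H^1(\mathfrak n,U)$ is the simple module over the Levi
factor with highest weight
$$\mu-(\langle\mu,\alpha_1^\vee\rangle+1)\,\alpha_1.$$
Since $\langle\alpha_1,\alpha_2^\vee\rangle=-1$, this weight takes the value
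$\langle\mu,\alpha_2^\vee\rangle+\langle\mu,\alpha_1^\vee\rangle+1>0$ on
$\alpha_2^\vee$. Thus $H^1(\mathfrak n,U)$ is a non-trivial simple
$\mathfrak l$-module, and the last term vanishes as well.
\end{proof}

\subsection{The conjugacy class of the fixed subalgebra}

We can now control all derivations which come from the ambient space.

\begin{prop}\label{key}
Let $\delta$ be a derivation of $\kk$ which preserves the kernel of
$\varphi_N:\kk\to\g$. Then there exists $z\in\g$ such that
$$(\bar\delta+\ad_z)(\g^\Gamma)\subset\g^\Gamma.$$
\end{prop}

\begin{proof}
Put $c=\delta\circ\iota:\p\to W$. By Lemma \ref{iota}, we have for $p,p'\in\p$
$$c([p,p'])=[c(p),\iota(p')]+[\iota(p),c(p')]=p\cdot c(p')-p'\cdot c(p).$$
Thus $c$ is a cocycle. By Lemma \ref{vanishing}, there exists $w\in W$ with
$$\delta(\iota(p))=p\cdot w\qquad\text{for all }p\in\p.$$
In particular $p\cdot w\in\kk$, although $w$ itself need not lie in $\kk$. We claim
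that $z=\varphi_N(w)$ has the required property.

Let $a\in\g^\Gamma$. As a linear function on $N$, it is invariant under both
$\Gamma$ and $\s$. By Lemma \ref{finite_lift}, we have $a=jF$ for some
$\s$-invariant $F\in R$. Then $\varphi(dF)=(0,a)$, so that $dF\in\kk$. For $p\in\p$,
Equation (\ref{bracket}) gives $[\iota(p),dF]=d(p\cdot F)=0$. Applying $\delta$, we
obtain
$$[p\cdot w,dF]+p\cdot\delta(dF)=0.$$
Using successively Equation (\ref{bracket}), the invariance of $F$ and Lemma
\ref{iota}, we compute
$$[p\cdot w,dF]=d\{p\cdot w,F\}=d(p\cdot\{w,F\})=p\cdot d\{w,F\}.$$
Therefore the vector
$$u=\delta(dF)+d\{w,F\}\in W$$
is $\p$-invariant, and Lemma \ref{invariants} gives $\varphi_N(u)\in\g^\Gamma$.

It remains to compute $\varphi_N(u)$. The first summand contributes $\bar\delta(a)$.
The second contributes $d_N\{jw,a\}$, which equals $[z,a]$ by Equation
(\ref{linear_part}), since $a$ depends only on the coordinates of $N$. Hence
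$\bar\delta(a)+[z,a]\in\g^\Gamma$.
\end{proof}

Combining this with the lifting of cotangent paths, we arrive at our first main
theorem.

\begin{theo}\label{first_main_theorem}
Let $M=\Sigma\times N$ and $\Gamma$ be as in Section \ref{section_model}, with
Condition {\rm (H)}. Suppose that $M/\Gamma$ has a Poisson embedding near $m$, or
merely a formal embedding. Then for every $D\in\overline{\ad}(\g)$, there exists
$z\in\g$ such that $D+\ad_z$ preserves $\g^\Gamma$. Consequently,
$$\{\Hol(a)(\g^\Gamma)\,|\,a\in Y(\g)\}\,=\,\cInn(\g)\cdot\g^\Gamma,$$
and this set is a locally closed algebraic subvariety of the Grassmannian of $\g$.\end{theo}

\begin{proof}
By Proposition \ref{isotropy} and Lemma \ref{lifting_closure}, we have
$D=\bar\delta$ for some derivation $\delta$ of $\kk$. The first claim then follows
from Proposition \ref{key}.

Let $S$ be the stabilizer of $\g^\Gamma$ in $\cInn(\g)$. The first claim says that
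$\overline{\ad}(\g)$ is the sum of $\ad(\g)$ and the Lie algebra of $S$. Since
$\Inn(\g)$ is normal, $\Inn(\g)\cdot S$ is a subgroup of $\cInn(\g)$, and it contains
a neighborhood of the identity. By connectedness, it is the whole group. The two
orbits thus coincide, and orbits of algebraic groups are locally closed
subvarieties.
\end{proof}

\section{Orbit spaces without Poisson embedding}

In this last section, we exhibit actions which violate the condition of Theorem
\ref{first_main_theorem}. We begin with the example of the Introduction, and then
turn to symmetric powers and to compact groups.

\subsection{The Mautner group}

Let $H_\lambda=\R\ltimes\C^2$, where $t\in\R$ acts by
$(z_1,z_2)\mapsto(e^{it}z_1,e^{i\lambda t}z_2)$. For irrational $\lambda$, this is
the Mautner group. Its Lie algebra $\h_\lambda$ has a basis $h,a_1,b_1,a_2,b_2$ with
the brackets of Equation (\ref{example}), so that
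$$M_\lambda=\R^4\times\h_\lambda^*.$$
The involution $\theta(t,z_1,z_2)=(-t,\bar z_1,\bar z_2)$ is an automorphism of
$H_\lambda$. It fixes $a_1,a_2$ and changes the sign of $h,b_1,b_2$.

Let $G_\lambda=H_\lambda\rtimes\Z_2$ act on $Q_\lambda=\R^2\times H_\lambda$. Here
$H_\lambda$ acts by left translations on the second factor, and the generator of
$\Z_2$ acts by $(x,g)\mapsto(-x,\theta(g))$.

\begin{lem}\label{cotangent}
The cotangent lift is a proper Hamiltonian action of $G_\lambda$ on the symplectic
manifold $T^*Q_\lambda$, and $T^*Q_\lambda/G_\lambda$ is isomorphic to
$M_\lambda/\Z_2$ as a Poisson space.
\end{lem}

\begin{proof}
Cotangent lifts are Hamiltonian. The subgroup $H_\lambda$ has index two and acts
freely and properly, so the action of $G_\lambda$ is proper. The quotient
$T^*Q_\lambda/H_\lambda$ is the product of $T^*\R^2$ with the Lie-Poisson space
$\h_\lambda^*$. The remaining group $\Z_2$ acts by $-\id$ on the first factor and by
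$\theta$ on the second.
\end{proof}

Here is the second main theorem.

\begin{theo}\label{second_main_theorem}
Let $\lambda\neq0$ be a real number.
\begin{enumerate}
\item[(a)] If $\lambda$ is irrational, then the orbit space
$T^*Q_\lambda/G_\lambda=M_\lambda/\Z_2$ has no Poisson embedding near the origin, in
any dimension. It does not even have a formal embedding.
\item[(b)] If $\lambda=p/q$ in lowest terms, then the dimension $r$ of any Poisson
embedding near the origin, or of any formal embedding, satisfies
$$r\,\geq\,1+2\log_5\max(|p|,|q|).$$
\end{enumerate}
\end{theo}

\begin{proof}
We are in the situation of Section \ref{section_model}, with $\Sigma=\R^4$ and
$N=\h_\lambda^*$. Condition (H) holds with $E$ the sign representation. We have
$\g=\h_\lambda\otimes\C$ and $\g^\Gamma=\C a_1\oplus\C a_2$.

Suppose given a formal embedding of dimension $r$, and let $\kk$ be the Lie algebra
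of Proposition \ref{isotropy}. Choose $k\in\kk$ with $\varphi_N(k)=-ih$, and let
$\Lambda$ be the spectrum of $\ad_k$. It has at most $r$ elements. The vectors
$a_1\mp ib_1$ and $a_2\mp ib_2$ are eigenvectors of $\ad_{-ih}$ for the eigenvalues
$\pm1$ and $\pm\lambda$. Thus $\Lambda$ contains $0$, $\pm1$ and $\pm\lambda$.

By Lemma \ref{cramer}, there is an additive function $f:\Lambda\to\Z$ with
$f(1)\neq0$ and $|f|\leq5^{(r-1)/2}$. Additivity gives $f(0)=0$, and then
$f(-1)=-f(1)$ and $f(-\lambda)=-f(\lambda)$. The derivation $\delta_f$ of Lemma
\ref{additive} therefore satisfies
$$\bar\delta_f(a_1)=-if(1)\,b_1,\qquad\bar\delta_f(a_2)=-if(\lambda)\,b_2.$$
By Proposition \ref{key}, there is a $z\in\g$ such that $\bar\delta_f+\ad_z$
preserves $\C a_1\oplus\C a_2$. If $t$ is the coefficient of $h$ in $z$, we have
$[z,a_1]=t\,b_1$ and $[z,a_2]=t\lambda\,b_2$. Hence $t=if(1)$ and
$t\lambda=if(\lambda)$, that is,
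$$\lambda=\frac{f(\lambda)}{f(1)}.$$
So $\lambda$ is a quotient of two integers of absolute value at most $5^{(r-1)/2}$.
This proves both claims.
\end{proof}

\begin{rem}
The holonomy of a real cotangent path sends $\R a_1\oplus\R a_2$ to the plane spanned
by $\cos(t)\,a_1+\sin(t)\,b_1$ and $\cos(\lambda t)\,a_2+\sin(\lambda t)\,b_2$, where
$t$ is the integral of the $h$-component of the path. These planes form a line of
slope $\lambda$ in the torus $\R P^1\times\R P^1$. This is the orbit which Theorem
\ref{first_main_theorem} requires to be algebraic.

The singularity itself does not depend on $\lambda$. The invariants are minimally
generated by $a_1$, $a_2$ and the $28$ quadratic monomials in the other coordinates,
so the ordinary embedding dimension is always $30$.
\end{rem}

\begin{cor}
For irrational $\lambda$, the finitely generated Poisson algebra
$\C[M_\lambda]^{\Z_2}$ is not a quotient of any Poisson algebra which is smooth and
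of finite type over $\C$. In particular, it is not a quotient of a polynomial
Poisson algebra in finitely many variables.
\end{cor}

\begin{proof}
Completing such an algebra at the point given by the origin would yield a formal
embedding.
\end{proof}

The next example shows that the position of the involution matters, and not only the
Lie algebra.

\begin{exa}
Let $\Z_2$ act on $M_\lambda$ by fixing $h$ and changing the sign of the eight other
coordinates. These eight coordinates have constant brackets among themselves.
Together with $h$, their $36$ quadratic monomials thus span a Lie algebra, and they
generate the invariants. This quotient therefore embeds in a Lie-Poisson space of
dimension $37$, for every $\lambda$. Here $\g^\Gamma=\C h$, and its orbit consists of
the lines $\C(h+n)$ with $n\in[\g,\g]$, which is indeed an algebraic variety.
\end{exa}

\subsection{Symmetric powers and compact groups}

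Let $P$ be a Poisson manifold and $n\geq2$. The symmetric group $S_n$ acts on $P^n$,
and the orbit space is the phase space of $n$ identical particles moving in $P$.

\begin{prop}\label{symmetric_powers}
Let $x\in P$ be a point where the Poisson structure has rank at least $4$, and let
$\h$ be the complexified isotropy Lie algebra at $x$. Let $\Gamma$ be a non-trivial
subgroup of $S_n$. If $P^n/\Gamma$ has a Poisson embedding near $(x,\ldots,x)$, then
$\h$ is ad-algebraic.
\end{prop}

\begin{proof}
By Weinstein's splitting theorem \cite{Wei}, we may assume that
$P=\Sigma_0\times N_0$, where $\Sigma_0$ is a symplectic vector space of dimension at
least $4$ and the Poisson tensor of $N_0$ vanishes at the given point. Then
$P^n=\Sigma_0^n\times N_0^n$ has the form required in Section \ref{section_model}.
Condition (H) holds with $E=\C^n$ the permutation representation.

We have $\g=\h^n$, and hence $\cInn(\g)=\cInn(\h)^n$. The subalgebra $\g^\Gamma$
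consists of the $n$-tuples which are constant on the orbits of $\Gamma$ in
$\{1,\ldots,n\}$. We may assume that $1$ and $2$ lie in the same orbit. Let
$D\in\overline{\ad}(\h)$, and apply Theorem \ref{first_main_theorem} to
$(D,0,\ldots,0)$. We obtain $z_1,\ldots,z_n\in\h$ such that, for every $a\in\h$,
$$(Da+[z_1,a],[z_2,a],\ldots,[z_n,a])\in\g^\Gamma.$$
Comparing the first two entries gives $D=\ad_{z_2-z_1}$.
\end{proof}

\begin{exa}\label{jordan}
Let $\h_0$ be the real Lie algebra with basis $h,a,b,c$ and non-zero brackets
$$[a,b]=c,\qquad[h,a]=a,\qquad[h,b]=a+b,\qquad[h,c]=2c.$$
On the space spanned by $a$ and $b$ modulo $c$, every inner derivation acts by a
multiple of the Jordan block $\ad_h$. The semisimple part of $\ad_h$ acts there by
the identity, so it is not inner. Hence $\h_0\otimes\C$ is not ad-algebraic.

Put $P=\R^4\times\h_0^*$, with $\R^4$ symplectic. By Proposition
\ref{symmetric_powers}, $P^n/\Gamma$ has no Poisson embedding near the origin, for
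any non-trivial subgroup $\Gamma\subset S_n$. Here the Poisson structure has integer
coefficients, and $P$ is symplectic on the dense open set where $c\neq0$.
\end{exa}

\begin{cor}\label{compact_groups}
Every non-trivial compact Lie group $G$ has a Hamiltonian action on a Poisson
manifold $M'$ such that neither the orbit space $M'/G$ nor the reduced space at level
zero is locally a Poisson subspace of a Poisson manifold.
\end{cor}

\begin{proof}
The group $G$ is finite or contains a circle, so it has a non-trivial finite
subgroup $\Gamma$. Regard $\Gamma$ as a subgroup of $S_n$, with $n=|\Gamma|$, through
left translations, and let $P$ be as in Example \ref{jordan}. Put
$$M'=(T^*G\times P^n)/\Gamma,$$
where $\Gamma$ acts on $T^*G$ by the cotangent lift of right translations. This
action is free, so $M'$ is a Poisson manifold. Left translations give a Hamiltonian
action of $G$ on $M'$.

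The reduced space at level zero is $P^n/\Gamma$, which does not embed near the
origin by Example \ref{jordan}. The orbit space is
$({\rm Lie}(G)^*\times P^n)/\Gamma$. As $\{0\}\times P^n$ is an invariant Poisson
submanifold of ${\rm Lie}(G)^*\times P^n$, the orbit space does not embed near the
origin either, by Remark \ref{restriction}.
\end{proof}

\begin{rem}
For a linear symplectic action of a finite group, the factor $N$ is a point and
Theorem \ref{first_main_theorem} imposes no condition. Our results leave open whether
the orbit space of a linear symplectic action of a compact group always embeds. They
do show that a proof of this cannot extend to all proper Hamiltonian actions, nor to
all Poisson actions of any one non-trivial compact group. We also do not know whether
$M_\lambda/\Z_2$ embeds when $\lambda$ is rational.
\end{rem}

\end{document}
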